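\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\vm}{v_{\max}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Tight bounds on the menu complexity of the FedEx problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the FedEx problem, a single buyer has a private value and one of $n$ private deadlines. Saxena, Schvartzman and Weinberg~\cite{SSW18} showed that menu complexity $O(n^2/\eps)$ suffices for a $(1-\eps)$-approximation to the optimal revenue, and that $\Omega(n^2)$ is needed when $\eps$ is of order $1/n^2$. We prove the following about the worst-case menu complexity.
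\begin{itemize}
\item \textbf{It is $\Theta(n^2/\eps)$ for $2^{-n/2}\le\eps\le c/\log n$.} We also determine it up to a constant factor for every smaller $\eps$.
\item \textbf{The dependence on the largest value is settled.} For values in $[1,\vm]$ and $2^{-n/4}\le \eps\le c/\log n$, it is $\Theta(\min\{n\ln\vm/\eps,\ n^{3/2}\sqrt{\ln\vm/\eps},\ n^2/\eps\})$.
\item \textbf{For constant $\eps$ it is nearly, but not quite, quadratic.} It lies between $n^{2-O(\sqrt\eps)}$ and $n^{2-\Omega(\eps)}$. The bound $n^2/\eps$ stops being tight by $\eps=100\log\log n/\log n$.
\end{itemize}
The tight lower bounds rest on a Calder\'on--Zygmund estimate for the deviation of a mechanism from the optimum. The subquadratic upper bound composes a mechanism with a random staircase.
\end{abstract}

\section{Introduction}

A revenue-optimal mechanism can be too large to write down, even for one buyer. Hart and Nisan~\cite{HN13} proposed measuring size by \emph{menu complexity}, the number of options among which the buyer chooses. One can then ask how large a menu must be in order to lose only an $\eps$ fraction of the optimal revenue. In most multi-dimensional settings, the known upper and lower bounds are far apart.

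Saxena, Schvartzman and Weinberg~\cite{SSW18} brought them within a polynomial factor for the FedEx problem. Their lower bound, however, concerns a single accuracy, $\eps=\Theta(1/n^2)$. This paper gives matching bounds for almost all of the range of $\eps$, and shows that the answer changes form in the rest.

\subsection{The FedEx problem}
In this problem, due to Fiat, Goldner, Karlin and Koutsoupias~\cite{FGKK16}, a buyer draws a value $v$ and a deadline $t\in[n]$ from a known joint distribution. She obtains $v$ if the item arrives by day $t$, and nothing otherwise. The optimal mechanism may use lotteries, and it needs $2^n-1$ options in the worst case~\cite{FGKK16,SSW18}.

Let $M(n,\eps)$ be the least number such that every instance with $n$ deadlines has a $(1-\eps)$-optimal mechanism of at most that menu complexity. Define $M(n,\eps,\vm)$ in the same way for instances with values in $[1,\vm]$. The main results of~\cite{SSW18} are
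\[
M(n,\eps)=O(n^2/\eps),\qquad M(n,\eps,\vm)=O\big(n^{3/2}\sqrt{\ln\vm/\eps}\big),
\]
and a lower bound of $\Omega(n^2)$ for $\eps=\Theta(1/n^2)$ and $\vm=O(n)$. We know of no later improvement to any of these.

\subsection{Our results}
Throughout, $\log$ is to base $2$, implied constants are absolute, and $c_0>0$ is a sufficiently small absolute constant.

\begin{theorem}\label{thm:main}
Let $\eps\le c_0/\log(2+n)$ and $\bar n=\max\{1,n-\log(1/\eps)\}$. Then
\[
M(n,\eps)=\Theta\big(\min\{2^n,\ \bar n^2/\eps\}\big).
\]
In particular, $M(n,\eps)=\Theta(n^2/\eps)$ if also $\eps\ge2^{-n/2}$.
\end{theorem}

At $\eps=1/n^2$, for instance, this raises the lower bound from $n^2$ to $n^4$. The next theorem accounts for the range of values.

\begin{theorem}\label{thm:range}
Let $\vm\ge2$ and $2^{-n/4}\le\eps\le c_0/\log(2+\min\{n,\ln\vm\})$. Then
\[
M(n,\eps,\vm)=\Theta\left(\min\left\{\frac{n\ln\vm}{\eps},\ n^{3/2}\sqrt{\frac{\ln\vm}{\eps}},\ \frac{n^2}{\eps}\right\}\right).
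\]
If $\vm\ge\eps^{-2}$, the same holds for instances with integer values.
\end{theorem}

The first term improves the upper bound of~\cite{SSW18} when $\ln \vm$ is much smaller than $\eps n$. The theorem also answers a question from~\cite[Section 4]{SSW18}: the factor $\ln\vm$ cannot be replaced by $\log(n/\eps)$.

It is natural to expect that $\Theta(n^2/\eps)$ persists up to constant $\eps$. It does not.

\begin{theorem}\label{thm:const}
There is an absolute constant $C$ such that, for $2^{-n/2}\le\eps<1$,
\[
\Omega\big(n^{2-C\sqrt\eps}/\eps\big)\le M(n,\eps)\le O\big(n^{2-\eps/30}/\eps^4\big).
\]
\end{theorem}

The upper bound is $o(n^2/\eps)$ once $\eps\ge100\log\log n/\log n$. So the range in Theorem~\ref{thm:main} is best possible up to a factor $O(\log\log n)$. For fixed $\eps$, we do not determine the exact exponent of $n$.

\subsection{Our techniques}
A mechanism can be viewed as a sequence of random prices, one per day. To force a large menu, it is not enough to spread the price over many points once. The seller can pay a one-time cost to gather the price into a few clusters, and then behave optimally. Our instances therefore spread the price again and again, at every scale, with coarser scales visited less often.

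In these instances the optimal utilities obey a linear recursion. Every mechanism obeys the same recursion up to errors, and the lost revenue bounds the $\ell^1$ norm of the errors. For Theorems~\ref{thm:main} and~\ref{thm:range}, the map from errors to price distributions behaves like a singular integral. We prove a weak-type $(1,1)$ inequality for it, which shows that small errors cannot remove most of the prices. For the lower bound in Theorem~\ref{thm:const}, we separate the scales by gaps and bound the entropy of the price directly.

The upper bound starts from the observation that the incentive constraints between days survive when a fixed monotone function is applied to the ratio of utility to value. We apply a random staircase, whose flat parts erase most options. Only buyers whose ratio of payment to value is near the scale of the staircase are affected much, and some scale carries little revenue.

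\subsection{Related work}
\textbf{Menu complexity.} Bounds for approximately optimal multi-item mechanisms appear in~\cite{HN13,BGN17,Gon18}, and for a buyer with a private budget in~\cite{CM26}. Gonczarowski~\cite{Gon18} proves lower bounds by showing that a small menu leaves a duality gap, and our lower bounds follow the same principle. Discounting all prices before rounding a menu is a standard device~\cite{BBHM08,HN13}, and Proposition~\ref{prop:grid} is a routine use of it.

\textbf{One-and-a-half-dimensional mechanism design.} Optimal mechanisms have been characterized for deadlines~\cite{FGKK16} and budgets~\cite{DW17}. Devanur et al.~\cite{DGSSW20} treat partially ordered items, and build hard instances from dual solutions, as we implicitly do. The idea of making prices split repeatedly across nested ironed intervals is from~\cite{SSW18}.

\textbf{Singular integrals.} Our weak-type proof follows the scheme of Calder\'on and Zygmund and uses the Cotlar--Stein lemma; see~\cite{Ste93}. The commutation identities in Lemma~\ref{lem:ops} are familiar from spline subdivision~\cite{Dyn92}, and our schedules resemble the W-cycles of multigrid methods.

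\subsection{Organization}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:UB} gives the upper bounds. Sections~\ref{sec:grid} and~\ref{sec:tree} describe the two families of hard instances. The appendices contain the remaining proofs.

\section{Preliminaries}\label{sec:prelim}
An instance assigns positive weights to finitely many types $(v,t)\in(0,\infty)\times[n]$. Scaling the weights or the values changes nothing, so we do not normalize them.

A mechanism gives each type $(v,t)$ an \emph{option}: a probability $\pi_t(v)$ of delivery by day $t$, and a payment $p_t(v)\ge0$. The utility $u_t(v)=v\pi_t(v)-p_t(v)$ must be nonnegative and must satisfy
\[
u_t(v')\ge v'\pi_s(v)-p_s(v)\qquad\text{for all } s\le t \text{ and all } v,v'.
\]
These constraints are necessary even for lotteries over delivery days. They are sufficient if the item is shipped exactly on the reported deadline~\cite{FGKK16}. We take mechanisms to be defined for all $v>0$, by letting types outside the support choose their favorite option. As usual, $u_t$ is convex, $\pi_t(v)$ is a subgradient of $u_t$ at $v$, and $\pi_t$ and $p_t$ are nondecreasing.

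Following~\cite{SSW18}, let $K_t$ be the number of distinct values of $\pi_t$. The menu complexity is $\sum_tK_t$. Our upper bounds count the options of all $v>0$, while our lower bounds count only the options of types in the support. We write $\Rev$ for the revenue of a mechanism and $\OPT$ for its maximum.

It is convenient to divide by the value. Put $y_t(v)=u_t(v)/v$ and $\ell_t(v)=p_t(v)/v$, so that $y_t+\ell_t=\pi_t\le1$. The incentive constraints become
\begin{equation}\label{eq:IC}
y_t(v')\ge y_s(v)+(1-v/v')\,\ell_s(v)\qquad(s\le t).
\end{equation}
In particular, $y_t(v)$ is nondecreasing in both $t$ and $v$.

\subsection{Mechanisms with finite menus}
We build mechanisms in two ways. First, let $P_1,\dots,P_n$ be random prices with $\mathbb E[P_{t+1}\mid P_t]\le P_t$. By Jensen's inequality, $\pi_t(v)=\Pr[P_t\le v]$ and $u_t(v)=\mathbb E(v-P_t)_+$ define a mechanism. Second, we can use the variable $z=1/v$.

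\begin{lemma}\label{lem:curves}
Let $Y_1\le\dots\le Y_n$ be convex piecewise linear functions from $[0,\infty)$ to $[0,1]$. Give type $(v,t)$ the option $(\pi,p)$, where $\pi-pz$ is the piece of $Y_t$ just left of $z=1/v$. This is a mechanism, and $K_t$ is at most the number of pieces of $Y_t$. Conversely, a mechanism with finite menus has such curves $Y_t(z)=y_t(1/z)$, with at most $K_t$ pieces.
\end{lemma}
\begin{proof}
A bounded convex function on $[0,\infty)$ is nonincreasing, so $p\ge0$ and $\pi\in[0,1]$. The incentive constraints say that each piece of $Y_s$ lies below $Y_t$ for $t\ge s$, which holds. Conversely, $y_t(1/z)$ is the maximum of $\pi-pz$ over the options of day $t$.
\end{proof}

We use the following known upper bounds.

\begin{theorem}[\cite{FGKK16,SSW18}]\label{thm:known}
Every instance has:
\begin{enumerate}
\item[(a)] an optimal mechanism with $K_t\le2^{t-1}+1$ for all $t$;
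\item[(b)] for each $0\le j<n$, a $(1-\eps)$-optimal mechanism with $K_t\le2^{t-1}+1$ for $t\le j$ and $K_t=O((n-j)/\eps)$ for $t>j$;
\item[(c)] a $(1-\eps)$-optimal mechanism with all $K_t=O(\sqrt{n\ln\vm/\eps})$, if the values lie in $[1,\vm]$ with $\vm\ge2$.
\end{enumerate}
\end{theorem}

Part (b) is stated in~\cite{SSW18} for $j=0$. The rounding step there (Appendix~C) leaves earlier days unchanged and loses $\eps'\OPT$ with $O(1/\eps')$ options. So it can be started on day $j+1$ of the mechanism in (a), with $\eps'=\eps/(n-j)$. Part (c) is stated for integer values, but its proof uses integrality only to ensure that the expected optimal revenue is at least $1$.

\subsection{Schedules}
Both lower bounds visit scales in the following order. Let $N$ be a power of two. Let $1=\tau_0\le\dots\le\tau_d$ satisfy $\tau_k\ge2^{k/2}$, $\tau_{k+1}\le4\tau_k$ and $\tau_d\ge N$. Let $T_k$ be the largest power of two not exceeding $\min\{N,\tau_k\}$. Define words by $\Phi_0=(0)$ and
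\[
\Phi_k=(k)\,\Phi_{k-1}\,(k)\,\Phi_{k-1}\cdots\Phi_{k-1}\,(k),\qquad\text{with } T_k/T_{k-1}\text{ copies of }\Phi_{k-1}.
\]
The \emph{schedule} is $\Phi_d$, cut off after its last zero. Its entries are called \emph{levels}. It starts at $d$, and consecutive entries differ by one. It has $N$ zeros, and each maximal run of entries that are at most $k$ contains exactly $T_k$ zeros.

\begin{lemma}\label{lem:schedule}
For $l\le k$, the word $\Phi_k$ has at most $5T_k/T_l$ entries equal to $l$. The schedule has length at most $d+15N$.
\end{lemma}
\begin{proof}
The word $\Phi_k$ contains $T_k/T_l$ copies of $\Phi_l$, each with at most five entries equal to $l$. The schedule has $N/T_{l-1}+N/T_l-1$ entries equal to $l\ge1$. Since $N/T_l-1\le2^{1-l/2}N$, its length is at most $N+d+2\sum_{l\ge0}2^{1-l/2}N\le d+15N$.
\end{proof}

\section{Smaller Menus Suffice for Coarse Approximations}\label{sec:UB}
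The scheme of~\cite{SSW18} rounds each day separately, and so must keep each day's loss below $\eps\OPT/n$. We instead apply one order-preserving operation to all the curves $Y_t$ at once, so that losses do not add up over the days. The simplest such operation is interpolation on a common grid.

\begin{proposition}\label{prop:grid}
If the values lie in $[1,\vm]$ with $\vm\ge2$, some $(1-\eps)$-optimal mechanism has $K_t=O(\ln\vm/\eps)$ for all $t$.
\end{proposition}

The second operation needs no bound on the values. It replaces $Y_t$ by the greatest convex minorant of $W\circ Y_t$, where $W$ is a random staircase with $m$ steps. A buyer with $\ell_t(v)\gg1/m$ hardly notices the change. A buyer with very small $\ell_t(v)$ usually lands on a flat part of $W$. With small probability $\eta$ she lands on a steep part and pays $1/\eta$ times as much, so her expected payment is nearly preserved.

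\begin{proposition}\label{prop:compress}
Let $\eps<1/15$. If an instance has a $(1-\eps)$-optimal mechanism with all $K_t\le K$, then it has a $(1-15\eps)$-optimal mechanism of menu complexity $O(nK^{1-\eps/2}/\eps^3)$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:UB}.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main}--\ref{thm:const}]
For Theorem~\ref{thm:main}, use Theorem~\ref{thm:known}(a), and part (b) with $j=\lfloor\log(1/\eps)\rfloor$ when $j<n$. For Theorem~\ref{thm:range}, use Proposition~\ref{prop:grid} and Theorem~\ref{thm:known}(b),(c). For Theorem~\ref{thm:const}, apply Proposition~\ref{prop:compress} with $\eps/15$ in place of $\eps$ and $K=O(n/\eps)$.
\end{proof}

\section{Matching Lower Bounds for Fine Approximations}\label{sec:grid}
Our first instance places an equal-revenue distribution on a geometric grid for each day. The grid has ratio $e^{2^k\delta}$, where the level $k$ follows a schedule. A reference mechanism spreads each price to its two neighbors in the next grid, and so uses $\Omega(2^d)$ prices whenever the level is zero.

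Another mechanism may deviate from this, but its errors are smoothed each time they pass through a coarse grid. Bounding the effect of each level separately would lose a logarithmic factor. The weak-type inequality handles all levels together.

\begin{proposition}\label{prop:lattice}
There are absolute constants $0<c_1\le1\le C_1$ with the following property. Let $0<\delta\le1$, let $2\le N\le2^d$ be a power of two, and put $L=2^d\delta$. Assume that $N\delta^2\log(2+N\delta^2)\le L$. Then there is an instance with at most $3d+45N$ deadlines and values in $[1,e^{C_1L}]$ on which every $(1-c_1N\delta^2/L)$-optimal mechanism has menu complexity at least $N2^d/8$. Values with the same deadline differ by factors of at least $e^\delta$.
\end{proposition}

Appendix~\ref{app:grid} proves this and deduces the lower bound of Theorem~\ref{thm:range}.

\section{Constant Error Requires Nearly Quadratic Menus}\label{sec:tree}
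Our second instance arranges the prices in a binary tree. On a day when the level falls, every price splits into one about twice as large and one that is far smaller. On a day when the level rises, sibling prices merge. While two siblings are apart, the upper one is rewarded for staying above a \emph{fence} between them. Unbalancing a split therefore costs revenue, and these costs add up over the levels.

\begin{proposition}\label{prop:tree}
Let $N$ be a power of two and $\eps\le1/200$. There is an instance with at most $\log(1/\eps)+16N$ deadlines on which every $(1-\eps)$-optimal mechanism has menu complexity $\Omega(N^{2-C\sqrt\eps}/\eps)$. Every such mechanism also charges $\Omega(N^{2-C\sqrt\eps}/\eps)$ distinct payments.
\end{proposition}

The last sentence shows that this bound holds even when an option shared by several deadlines is counted only once. The proof is in Appendix~\ref{app:tree}.

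\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:const}]
We may take $C\ge30$. Then Theorem~\ref{thm:const} is trivial if $\eps>1/200$ or $n<32$. Otherwise apply Proposition~\ref{prop:tree} with the largest power of two $N\le n/32$.

For $\eps\ge2^{-n/4}$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:range} with $\vm=e^{n/\eps}$. For smaller $\eps$ we have $n^{\sqrt\eps}=O(1)$. If $\bar n\ge16$, apply Proposition~\ref{prop:tree} with the largest power of two $N\le\bar n/16$. If $\bar n<16$ and $n\ge24$, apply it with $N=1$ and the larger error $2^{16-n}$ to get $\Omega(2^n)$. The case $n<24$ is trivial.
\end{proof}

\section{Conclusions and Future Work}
We have determined the menu complexity of the FedEx problem up to a constant factor for all $\eps=O(1/\log n)$ with a small enough constant, and shown that the same formula fails slightly above this range. Three questions remain. For fixed $\eps$, the exponent of $n$ falls short of $2$ by an amount between $\Omega(\eps)$ and $O(\sqrt\eps)$, and we do not know the right order. A factor $O(\log\log n)$ separates the range where $n^2/\eps$ is tight from the range where it is not. Finally, Theorem~\ref{thm:range} does not cover integer values with $\vm<\eps^{-2}$, where the size of the support can itself be the bottleneck.

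\appendix

\section{Omitted proofs of Section~\ref{sec:UB}}\label{app:UB}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Let $r=1+\eps$ and choose $J=O(\ln\vm/\eps)$ with $r^J>\vm$. Let $Y_t$ be the curves of an optimal mechanism with finite menus. Let $\bar Y_t$ interpolate $Y_t$ linearly at $0,r^{-J-1},r^{-J},\dots,r^{-1}$ and be constant beyond $r^{-1}$. The curves $z\mapsto\bar Y_t(z/r)$ satisfy Lemma~\ref{lem:curves} and have at most $J+2$ pieces.

A type with $z=1/v\in(r^{-j},r^{-j+1}]$, where $1\le j\le J$, now pays $1/r$ times the absolute slope of the chord of $Y_t$ over $[r^{-j-1},r^{-j}]$. This interval lies to the left of $z$. By convexity, that absolute slope is at least her old payment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Put $J=\lceil1/\eps\rceil$, $q=\lfloor K^{1/J}\rfloor$ and $\eta=1/(\eps^3q)$. Then $\eta K=O(K^{1-\eps/2}/\eps^3)$, so we may assume that $\eta<1$.

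The $J$ intervals $(\eps^{-2}q^{-j-1},\eps^{-2}q^{-j}]$ with $0\le j<J$ are disjoint. Choose $j$ so that the types with $\ell_t(v)$ in the $j$th interval supply at most an $\eps$ fraction of the revenue, and put $m=q^j\le\eta K$. Every other type has $\ell_t(v)>1/(\eps^2m)$ or $\ell_t(v)\le\eps\eta/m$.

Let $\omega$ be uniform in $[0,1/m)$, and define
\[
E=\bigcup_{k\in\mathbb Z}\Big[\omega+\frac km,\ \omega+\frac{k+\eta}m\Big],\qquad W(\theta)=\frac{|E\cap[0,\theta]|}{\eta}\quad(0\le\theta\le1).
\]
The function $W$ is nondecreasing and $1/\eta$-Lipschitz. It fixes the multiples of $1/m$, so $|W(\theta)-\theta|\le1/m$. Let $\hat Y_t$ be the greatest convex minorant of $W\circ Y_t$. The curves $\hat Y_t$ are ordered and take values in $[0,1]$. Our new mechanism has the curves $z\mapsto\hat Y_t((1-\eps)z)$.

\emph{Size.} Every breakpoint of $\hat Y_t$ is a breakpoint of $W\circ Y_t$. There is at most one of these for each endpoint of $E$ in $[0,1]$. The others are breakpoints of $Y_t$ whose value lies in $E$, which happens to each with probability $\eta$. So $\hat Y_t$ has $O(\eta K+m)=O(\eta K)$ pieces in expectation.

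\emph{Revenue.} Fix a type with old option $(\pi,p)$. Write $z=1/v$, $\ell=pz$ and $\theta=Y_t(z)=\pi-\ell$.

Suppose that $\ell>1/(\eps^2m)$. Since $Y_t-1/m$ is a convex minorant of $W\circ Y_t$, we have $|\hat Y_t-Y_t|\le1/m$. By convexity, the new payment is at least
\[
(1-\eps)\frac{\hat Y_t((1-\eps)z)-\hat Y_t(z)}{\eps z}\ \ge\ (1-\eps)\frac{\eps\ell-2/m}{\eps z}\ \ge\ (1-3\eps)p.
\]

Suppose that $\ell\le\eps\eta/m$. With probability $\eta-m\ell\ge(1-\eps)\eta$ we have $[\theta,\pi]\subset E$. In that event $W(\max\{x,0\})\ge W(\theta)+(x-\theta)/\eta$ for all $x\le\pi$. Indeed, equality holds on $[\theta,\pi]$, and the Lipschitz bound covers $x<\theta$. Since $Y_t(z')\ge\max\{\pi-pz',0\}$, the line
\[
z'\mapsto W(\theta)+(\pi-pz'-\theta)/\eta
\]
lies below $W\circ Y_t$ on $[0,\infty)$ and touches it at $z$. So it supports $\hat Y_t$ at $z$, and the new payment is at least $(1-\eps)p/\eta$. The expected new payment is therefore at least $(1-\eps)^2p$.

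Altogether, the expected revenue is at least $(1-5\eps)\OPT$. Apply Markov's inequality to the total size and to the nonnegative loss $\OPT-\Rev$. For some $\omega$, both are at most three times their expectations.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:grid}}\label{app:grid}

\subsection{The instance}
Take the schedule with $\tau_k=\min\{2^{3k/2},2^k/\delta\}$, and repeat each entry three times. This gives the levels $k_1,\dots,k_m$ of $m\le3d+45N$ days. The middle days of the $N$ triples of level zero are the \emph{fine days}. Note that
\begin{equation}\label{eq:T}
T_k\le2^k/\delta,\qquad T_k/T_l\le2\cdot2^{3(k-l)/2}\quad(l\le k).
\end{equation}

Put $s_t=2^{k_t}\delta$ and $\Sigma=\sum_ts_t$. By Lemma~\ref{lem:schedule}, $\Sigma\le15\sum_kN2^k\delta/T_k$. The levels with $T_k=N$ contribute $O(L)$, and those with $\tau_k=2^{3k/2}<N$ contribute $O(N\delta)=O(L)$. The remaining levels have $\delta^{-2}<2^k<N\delta$. There are $O(\log(2+N\delta^2))$ of them, and each contributes $O(N\delta^2)$. Hence $\Sigma=\Theta(L)$.

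\emph{Grids.} Day $t$ has a grid $v_t(i)=v_t(0)e^{is_t}$, $i\in\mathbb Z$, with $v_1(0)=1$. We regard functions on a grid as functions of $i$. Write $r=e^{\min\{s_{t-1},s_t\}}$. The grid of day $t$ is positioned as follows:
\begin{itemize}
\item if $k_t<k_{t-1}$ (a \emph{split}), then $v_t(2i+1)=\frac{2r}{r+1}v_{t-1}(i)$, and hence $v_t(2i)=\frac2{r+1}v_{t-1}(i)$;
\item if $k_t=k_{t-1}$ (a \emph{shift}), then $v_t(i)=\frac{2r}{r+1}v_{t-1}(i)$;
\item if $k_t>k_{t-1}$ (a \emph{merge}), then $v_t(i)=\frac{2r}{r+1}v_{t-1}(2i)$.
\end{itemize}

Let $\cI_t$ take a function on grid $t-1$, interpolate it linearly in $1/v$, and evaluate it on grid $t$. To describe $\cI_t$, define
\[
\nabla f(i)=f(i+1)-f(i),\qquad Qf(i)=\tfrac12\big(f(i)+f(i+1)\big),\qquad \dn f(i)=f(2i),
\]
and let $\up f$ equal $2f(i)$ at $2i$ and vanish at odd indices. The letter $A$ denotes any convolution with a probability vector supported in $[-10,10]$.

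In a shift or a merge, each new point is the harmonic mean of two consecutive old points. So $\cI_t=Q$ or $\cI_t=\dn Q$, respectively. In a split, with $\theta=r/(2r+2)<1/2$, we compute
\[
\cI_tf(2i+1)=f(i)+\theta\nabla f(i),\qquad \cI_tf(2i+2)=f(i)+(\theta+\tfrac12)\nabla f(i).
\]
This says that $\cI_t=AQ^2\up$, where $A$ has the two weights $2\theta$ and $1-2\theta$. In all cases $\cI_t$ has nonnegative entries, its rows sum to $1$, and its columns sum to $s_{t-1}/s_t$. It only links points whose logarithms differ by at most $s_{t-1}$.

\emph{The reference mechanism.} Let $P_1=1$. Obtain $P_t$ by moving $P_{t-1}$ to its two neighbors in grid $t$, preserving the mean. Stars refer to the resulting mechanism. Then $u^*_t=u^*_{t-1}$ on grid $t$, and $u^*_{t-1}$ is affine between consecutive points of grid $t-1$. Hence $y^*_t=\cI_ty^*_{t-1}$. Also $|\ln P_t|\le\Sigma$.

A split divides each atom equally between two new points. In a shift or a merge, the fractions sent to a given new point sum to $1$ or $2$ respectively, by translation invariance. So every atom of $P_t$ has mass at most $2^{k_t-d}$.

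\emph{Weights.} Let $j_t$ and $h_t$ be the smallest and largest indices with $|\ln v_t(i)|\le4\Sigma$. For $j\le h_t$, let $\cE_t(j)$ be the following equal-revenue distribution for deadline $t$. It puts weight $1/v_t(i)-1/v_t(i+1)$ on $v_t(i)$ for $j\le i<h_t$, and weight $1/v_t(h_t)$ on $v_t(h_t)$. The instance is the sum of:
\begin{enumerate}
\item[(a)] $4s_t\,\cE_t(j_t)$, for every day $t$;
\item[(b)] weight $14\Sigma$ on the type $(1,1)$;
\item[(c)] $\delta\,\cE_m(j)$, for every $j$ with $|\ln v_m(j)|\le3\Sigma$.
\end{enumerate}
The ratio of the largest value to the smallest is at most $e^{8\Sigma}=e^{O(L)}$.

\subsection{Lost revenue bounds the errors}
Given a mechanism, put $w_t=y_t-y^*_t$ on grid $t$. Its \emph{errors} are $e_1=w_1$ and $e_t=w_t-\cI_tw_{t-1}=y_t-\cI_ty_{t-1}$ for $t\ge2$.

\begin{lemma}\label{lem:loss}
If the mechanism is $(1-\eps)$-optimal, then
$\sum_ts_t\sum_{i:\,|\ln v_t(i)|\le2\Sigma}|e_t(i)|\le25\eps\Sigma$.
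\end{lemma}
\begin{proof}
Put $\sigma_t(i)=\nabla y_t(i)-(1-e^{-s_t})\ell_t(i)$, which is nonnegative by~\eqref{eq:IC}. Payments are monotone, so the revenue from $\cE_t(j)$ is at most
\[
\sum_{i\ge j}(1-e^{-s_t})\ell_t(i)\ \le\ 1-y_t(j)-\sum_{i\ge j}\sigma_t(i).
\]
The reference mechanism has $\sigma^*_t=0$ and $y^*_t(j_t)=0$, and it earns exactly $1-y^*_t(j)$ from $\cE_t(j)$.

Let $\lambda_m(j)=\delta$ if $|\ln v_m(j)|\le3\Sigma$, and $\lambda_m(j)=0$ otherwise. Define $\lambda_t=\cI_{t+1}^\top\lambda_{t+1}$ for $t<m$. Then $0\le\lambda_t\le s_t$ and $\sum_i\lambda_t(i)\le7\Sigma$, and $\lambda_t=s_t$ wherever $|\ln v|\le2\Sigma$.

The revenue $V$ of the reference mechanism is at most $4\Sigma+14\Sigma+7\Sigma=25\Sigma$. Let $\ell$ be the payment of the type $(1,1)$. Comparing the two mechanisms on (a), (b) and (c), and using $\langle\lambda_m,w_m\rangle=\sum_t\langle\lambda_t,e_t\rangle$, we get
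\begin{equation}\label{eq:loss}
V-\Rev\ \ge\ \sum_t4s_t\sum_{i\ge j_t}\sigma_t(i)+14\Sigma(1-\ell)+\sum_t\langle\lambda_t,e_t\rangle .
\end{equation}

It remains to bound the negative parts $e_t^-$. By~\eqref{eq:IC}, $y_1\ge\ell y_1^*$. So $e_1^-\le1-\ell$ and $2\langle\lambda_1,e_1^-\rangle\le14\Sigma(1-\ell)$.

Next, let $v'\in[v_t(i),v_t(i+1))$ be a point of grid $t+1$. Its interpolation weight is $\theta'=(1-v_t(i)/v')/(1-e^{-s_t})\in[0,1]$. By~\eqref{eq:IC},
\[
y_{t+1}(v')\ge y_t(i)+\theta'\big(\nabla y_t(i)-\sigma_t(i)\big),
\]
so $e^-_{t+1}(v')\le\sigma_t(i)$. The points $v'$ in this interval have total $\lambda_{t+1}$-weight at most $2s_t$, and this weight is zero if $i<j_t$. Hence $2\langle\lambda_{t+1},e^-_{t+1}\rangle\le4s_t\sum_{i\ge j_t}\sigma_t(i)$.

Since $|e|=e+2e^-$, inequality~\eqref{eq:loss} gives $\sum_t\langle\lambda_t,|e_t|\rangle\le V-\Rev$. Finally, $\Rev\ge(1-\eps)\OPT\ge(1-\eps)V$.
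\end{proof}

\subsection{A weak-type inequality}
On a day of level $k$, put $\|f\|_p^p=2^k\sum_i|f(i)|^p$ and $\partial=2^{-k}\nabla$. Each $\cI_t$ is a contraction for $\|\cdot\|_1$.

Number the fine days $1,\dots,N$. For $a\le b$, let $\cK_{b,a}$ be the product of the operators $\cI_t$ that lead from fine day $a$ to fine day $b$. Let $\kappa(a,b)$ be the highest level on the way, with $\kappa(a,a)=0$. Thus $\kappa(a,b)\le k$ exactly when $a$ and $b$ lie in the same block of the partition of $[N]$ into consecutive blocks of length $T_k$. The matrix $\cK_{b,a}$ is nonnegative, and its columns sum to $1$.

\begin{lemma}\label{lem:ops}
After translating the indices on each fine day suitably, the following hold for $\cK=\cK_{b,a}$, $\kappa=\kappa(a,b)$ and $p\in\{1,2\}$.
\begin{enumerate}
\item[(i)] $\|\cK f\|_p\le\|f\|_p$ and $\|\nabla\cK f\|_p\le\|\nabla f\|_p$.
\item[(ii)] $\|\nabla^2\cK f\|_p$ and $\|\nabla\cK\nabla f\|_p$ are at most $4^{1-\kappa}\|f\|_p$.
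\item[(iii)] $\sum_j(j-i)^2\cK(j,i)=O(4^\kappa)$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The step from the middle of one triple to the middle of the next is a split or a merge between two shifts. It therefore has the form $AQ^3\up$ or $\dn AQ^2$. The identities $\partial Q\up=\up\partial$ and $\partial\dn=\dn Q\partial$ give
\[
\partial\,(AQ^j\up)=(AQ^{j-1}\up)\,\partial,\qquad \partial\,(\dn AQ^j)=(\dn AQ^{j+1})\,\partial .
\]
The operators $AQ^j\up$ and $\dn AQ^j$ are contractions whenever $j\ge1$, because $Q\up$ duplicates entries and $\dn Q$ averages disjoint pairs. So we can move $\partial$ to the right through a product of steps once or twice, or to the left once, and still have a contraction. This gives (i).

For (ii), write $\cK=\cK''\cK'$, where $\cK'$ ends in the middle of a triple of level $\kappa$. On that level $\partial^2$ has norm at most $4^{1-\kappa}$. Now $\|\partial^2\cK f\|\le\|\partial^2\cK'f\|$. Also $\|\partial\cK\partial f\|\le\|\partial\cK'\partial f\|=\|\partial^2\tilde\cK f\|$ for some contraction $\tilde\cK$.

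For (iii), regard $2^kf$ as a distribution of mass, so that each step is a Markov kernel. Under $AQ^3\up$, the mass at index $i$ moves to mean index $2i+\text{const}$, by translation invariance. Under $\dn AQ^2$ it moves to mean index $i/2+\text{const}$, since $\dn Q^2$ sends every index $i$ to mean index $(i-1)/2$. So the quantity $2^ki$, plus a constant that depends only on the day, is a martingale. Its increments on level $l$ are $O(2^l)$. By Lemma~\ref{lem:schedule} and~\eqref{eq:T}, its variance between the fine days $a$ and $b$ is
\[
O\Big(\sum_{l\le\kappa}2^{3(\kappa-l)/2}4^l\Big)=O(4^\kappa).
\]
Translate the indices so that the constants on the fine days lie in $[0,1)$.
\end{proof}

For a finitely supported function $f$ on $[N]\times\mathbb Z$, define $\cT f(b,\cdot)=\sum_{a\le b}\nabla\cK_{b,a}f(a,\cdot)$. Norms on $[N]\times\mathbb Z$ use counting measure.

\begin{lemma}\label{lem:weak}
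For every $\alpha>0$, we have $\#\{|\cT f|>\alpha\}=O\big(\|f\|_1/(\delta\alpha)\big)$.
\end{lemma}
\begin{proof}
\emph{Step 1: the $\ell^2$ bound.} Let $\cT_k$ consist of the terms with $\kappa(a,b)=k$. Each row and each column of this block matrix has at most $T_k$ nonzero blocks.

Let $k\le l$. The blocks of $\cT_k^*\cT_l$ and $\cT_k\cT_l^*$ are sums of terms $\cK^*\nabla^*\nabla\cK'$ and $\nabla\cK\cK'^*\nabla^*$ respectively, where $\cK'$ passes through level $l$. Each block row and block column contains at most $T_kT_l$ terms. Up to sign and translation, $\nabla^*$ equals $\nabla$. So each term has norm $O(4^{-l})$ by Lemma~\ref{lem:ops}(i),(ii). For the second kind of term, we use (i) to drop $\cK$ and then take adjoints. By Schur's test and~\eqref{eq:T}, both products have norm $O(\delta^{-2}2^{k-l})$.

The Cotlar--Stein lemma~\cite[Chapter VII]{Ste93} states that if $\|\cT_k^*\cT_l\|$ and $\|\cT_k\cT_l^*\|$ are at most $H^22^{-|k-l|}$ for all $k,l$, then $\|\sum_k\cT_k\|=O(H)$. Hence $\|\cT\|_{2\to2}=O(1/\delta)$.

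\emph{Step 2: the decomposition.} A \emph{box} of level $k\ge0$ is a set $R=J\times I$, where $J$ is a block of $T_k$ fine days and $I\subset\mathbb Z$ is a dyadic interval of length $2^k$. Here $T_k=N$ for $k>d$. Boxes of level zero are points, and every other box is a union of at most eight boxes of the next lower level.

Take the maximal boxes on which $|f|$ has average greater than $\delta\alpha$. Their total size is at most $\|f\|_1/(\delta\alpha)$. Write $f=g+\sum_Rf_R$, where $g$ replaces $f$ by its average on each of these boxes. Then $|g|\le8\delta\alpha$ and $\|g\|_1\le\|f\|_1$. Each $f_R$ is supported on $R$ and sums to zero, and $\sum_R\|f_R\|_1\le2\|f\|_1$. By Step~1 and Chebyshev's inequality,
\[
\#\{|\cT g|>\alpha/2\}=O\big(\|g\|_2^2/(\delta\alpha)^2\big)=O\big(\|f\|_1/(\delta\alpha)\big).
\]

For $R=J\times I$ of level $k$, let $R^+$ be the set of $(b,j)$ with $b\in J$ and $j$ within distance $2^{k+1}$ of $I$. Then $|R^+|\le5|R|$. By Markov's inequality, it now suffices to prove that
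\begin{equation}\label{eq:bad}
\sum_{(b,j)\notin R^+}|\cT f_R(b,j)|=O(\|f_R\|_1/\delta).
\end{equation}
Days before $J$ contribute nothing.

\emph{Step 3: days after $J$.} Let $a_0$ be the last day of $J$, and put $F=\sum_{a\in J}\cK_{a_0,a}f_R(a,\cdot)$. This function sums to zero. By Lemma~\ref{lem:ops}(iii), $\sum_j|j-i_0||F(j)|=O(2^k\|f_R\|_1)$ for any $i_0\in I$. Hence $F=\nabla G$ with $\|G\|_1=O(2^k\|f_R\|_1)$.

For $b>a_0$ we have $\cT f_R(b,\cdot)=\nabla\cK_{b,a_0}\nabla G$ and $\kappa(a_0,b)>k$. By Lemma~\ref{lem:ops}(ii) and~\eqref{eq:T}, these days contribute at most $\sum_{l>k}T_l4^{1-l}\|G\|_1=O(\|f_R\|_1/\delta)$.

\emph{Step 4: days in $J$.} Fix $a\le b$ in $J$ and $i\in I$. Put $\varphi=\cK_{b,a}(\cdot,i)$ and $\kappa=\kappa(a,b)\le k$. For any integer $h\ge1$, comparing $\nabla\varphi(j)$ with $(\varphi(j+h)-\varphi(j))/h$ gives
\[
|\nabla\varphi(j)|\le\frac{\varphi(j)+\varphi(j+h)}h+\sum_{0\le x<h-1}|\nabla^2\varphi(j+x)| .
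\]
Take $h=\lceil4^\kappa/2^k\rceil\le2^k$ and sum over $|j-i|>2^{k+1}$. By Lemma~\ref{lem:ops}(iii), the mass of $\varphi$ at distance more than $2^k$ from $i$ is $O(4^{\kappa-k})$. Together with Lemma~\ref{lem:ops}(ii), this bounds the sum by
\[
O\big(4^{\kappa-k}/h+(h-1)4^{-\kappa}\big)=O(2^{-k}).
\]
Summing over the at most $T_k\le2^k/\delta$ days $b$, and then against $|f_R(a,i)|$, completes the proof of~\eqref{eq:bad}.
\end{proof}

\subsection{Counting options}
\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Consider a $(1-\eps)$-optimal mechanism. Let $\bar e_t$ be $e_t$ restricted to $|\ln v|\le2\Sigma$. Define $\bar w_1=\bar e_1$ and $\bar w_t=\cI_t\bar w_{t-1}+\bar e_t$. By the locality of the operators $\cI_t$, we have $\bar w_t=w_t$ wherever $|\ln v|\le\Sigma+\delta$.

Carry each $\bar e_t$ forward to the first fine day at or after $t$, if there is one. Let $f(a,\cdot)$ be the total that arrives at fine day $a$. On fine day $b$ we then have $\bar w=\sum_{a\le b}\cK_{b,a}f(a,\cdot)$. By Lemma~\ref{lem:loss}, $\|f\|_1\le25\eps\Sigma/\delta=O(\eps2^d)$.

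On a fine day $t$, define
\[
Dy(i)=\nabla y(i)+\frac{\nabla^2y(i-1)}{e^\delta-1}.
\]
Then $Dy_t(i)$ is the slope of the chord of $u_t$ over $[v_t(i),v_t(i+1)]$, minus the slope of the previous chord. In particular, $Dy^*_t(i)=\Pr[P_t=v_t(i)]$.

Put $\alpha=\delta/(6\Sigma)=\Omega(2^{-d})$. At most $3\Sigma/\delta$ grid points have $|\ln v|\le\Sigma$, so atoms of $P_t$ with mass below $\alpha$ carry at most half of the probability. Every atom has mass at most $2^{-d}$. Hence at least $N2^{d-1}$ pairs $(t,i)$, with $t$ fine, have $Dy^*_t(i)\ge\alpha$.

By Lemma~\ref{lem:ops}(ii) and~\eqref{eq:T}, the sum of $\|\nabla^2\bar w_t\|_1$ over the fine days is at most $\sum_kT_k4^{1-k}\|f\|_1=O(\|f\|_1)$. Apply Markov's inequality to the second term of $D\bar w$, and Lemma~\ref{lem:weak} to the first. The number of pairs with $|D\bar w_t(i)|\ge\alpha$ is then
\[
O\big(\|f\|_1/(\delta\alpha)\big)=O(\eps4^d/\delta).
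\]
If $\eps\le c_1N\delta/2^d=c_1N\delta^2/L$ with $c_1$ small, this is at most $N2^{d-2}$. So at least $N2^{d-2}$ pairs with $|\ln v_t(i)|\le\Sigma$ have $Dy_t(i)\ne0$.

For such a pair, $u_t$ is not affine on $[v_t(i-1),v_t(i+1)]$. The types at the two ends of this interval are in the support, and they receive different allocation probabilities. Since $\pi_t$ is monotone, day $t$ has at most $2K_t$ such pairs. Hence $\sum_tK_t\ge N2^d/8$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
We prove the bound for all $(1-2\eps)$-optimal mechanisms. Put $\Lambda=\ln\vm$ and $\beta=4\eps/c_1$. Let $N$ and $2^d$ be the largest powers of two with
\[
N\le\min\Big\{\frac n{200},\ \frac\Lambda{C_1\beta}\Big\},\qquad 2^d\le\min\Big\{\frac N\beta,\ \sqrt{\frac{N\Lambda}{C_1\beta}}\Big\},
\]
and put $\delta=\beta2^d/N$ and $L=2^d\delta$. For small $c_0$, the hypothesis on $\eps$ gives $2\le N\le2^d$ and $\beta\le\delta\le1$. Also $C_1L\le\Lambda$ and $N\delta^2=\beta L\le\min\{n,\Lambda\}$, so $\beta\log(2+N\delta^2)\le1$.

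Thus Proposition~\ref{prop:lattice} applies, to all $(1-4\eps)$-optimal mechanisms. Since $d\le N+n/4$, its instance has at most $3n/4+48N\le n$ deadlines. If $n/200\le\Lambda/(C_1\beta)$, the resulting bound is $\Omega(n\min\{n/\eps,\sqrt{n\Lambda/\eps}\})$, as required.

Otherwise $2^d=N=\Theta(\Lambda/\eps)$, and the instance has at most $48N$ deadlines. Replace each deadline by $x=\lfloor n/(48N)\rfloor$ consecutive copies, each with a $1/x$ share of its weights. For each $j\in[x]$, the $j$th copies of a mechanism form a mechanism for the old instance. The new revenue is the average of these $x$ revenues, so $\OPT$ is unchanged. If the mechanism is $(1-2\eps)$-optimal, at least half of the $x$ mechanisms are $(1-4\eps)$-optimal. Its menu complexity is then at least $xN^2/16=\Omega(n\Lambda/\eps)$.

Finally, let $\vm\ge\eps^{-2}$. Build the instance for $\sqrt{\vm}$, multiply its values by $1/\eps$, and round them down to integers. Rounding loses at most an $\eps$ fraction of $\OPT$, because we can replace $\pi_t(v)$ and $p_t(v)$ by $\pi_t(v/(1-\eps))$ and $(1-\eps)p_t(v/(1-\eps))$. Payments are monotone, so a $(1-\eps)$-optimal mechanism for the rounded instance is $(1-2\eps)$-optimal for the unrounded one. Since $\delta\ge\eps$, values with the same deadline are at least $1$ apart, so the rounded and unrounded values interlace. By the monotonicity of $\pi_t$, the unrounded values receive at most twice as many distinct options as the rounded ones.
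\end{proof}

\section{Omitted proofs of Section~\ref{sec:tree}}\label{app:tree}

\subsection{The instance}
Put $\eta=\sqrt\eps$ and $d=\lceil\log(N^{1/(1+\eta)}/\eps)\rceil$. Take the schedule with $\tau_k=\max\{2^{k/2},\eta2^{(1+\eta)k}\}$, which has $\tau_d\ge N\eta/\eps\ge N$. Use one day for each entry. This gives the levels $k_1,\dots,k_m$ of $m\le\log(1/\eps)+16N$ days. The days of level zero are \emph{fine}. Define
\[
g_k=T_0+\dots+T_k,\qquad A_0=0,\qquad A_{k+1}=2A_k+g_k,\qquad a_k=A_k+g_k,\qquad U=\sum_{k=0}^d\frac{a_k}{T_k}.
\]

\begin{lemma}\label{lem:U}
We have $\eps U=O(1+\eta\log N)$.
\end{lemma}
\begin{proof}
Let $k^*\le2\log N$ be the least $k$ with $\tau_k\ge N$. Since $T_l\le\min\{\tau_l,\tau_{k^*}\}$ and $2^\eta-1\ge\eta\ln2$,
\[
a_k\le A_{k+1}\le2^{k+1}\sum_{l\le k}2^{-l}T_l=O\big(2^k\,2^{\eta\min\{k,k^*\}}\big).
\]
For $k<k^*$ this gives $a_k/T_k=O(1/\eta)$. The minimality of $k^*$ gives $2^{\eta k^*}=O((N/\eta)^{\eta/(1+\eta)})=O(N^{\eta/(1+\eta)})$. So the terms with $k\ge k^*$ sum to $O(2^dN^{-1/(1+\eta)})=O(1/\eps)$.
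\end{proof}

\emph{Values.} Let $B$ be large, and put $B_t=B^{4^{m-t}}$. Below, $o(1)$ refers to $B\to\infty$ with $N$ and $\eps$ fixed, and is uniform over all mechanisms. Day $t$ has one type for each $\xi$ in $X_t=2^{k_t}\mathbb Z\cap[0,2^d)$. Its value $v_t(\xi)$ is defined by $v_1(0)=1$ and, for $t\ge2$,
\[
v_t(\xi)=\begin{cases}v_{t-1}(\xi)/B_t&\text{if }\xi\in X_{t-1},\\ (2-1/B_t)\,v_{t-1}(\xi-2^{k_t})&\text{otherwise.}\end{cases}
\]
In the second case we call $\xi$ \emph{new} on day $t$.

Let $\nu(\xi)$ be the $2$-adic valuation of $\xi\in(0,2^d)$. A \emph{life} of $\xi$ is a maximal run of days on which $\xi\in X_t$. It begins on a day $t_0$ when $\xi$ is new, and it contains $T_{\nu(\xi)}$ fine days. Put $\bar v=v_{t_0-1}(\xi-2^{\nu(\xi)})$. Throughout this life, define the \emph{fence} of $\xi$ to be $\phi_t(\xi)=\bar vB_{t_0}^{-1/2}$.

During the life we have $v_t(\xi)\ge\bar v\prod_{s>t_0}B_s^{-1}\ge\bar vB_{t_0}^{-1/3}$. The preceding value $v_t(\xi-2^{k_t})$ arises from $v_{t_0}(\xi-2^{\nu(\xi)})=\bar v/B_{t_0}$ through factors of at most $2$, so it is at most $2^m\bar v/B_{t_0}$. Hence
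\begin{equation}\label{eq:fence}
v_t(\xi-2^{k_t})/\phi_t(\xi)=o(1),\qquad \phi_t(\xi)/v_t(\xi)=o(1).
\end{equation}

\emph{Weights.} For $\xi\in X_t\setminus\{0\}$, put $\lambda_t(\xi)=g_{\nu(\xi)}+A_{k_t}$. For $t<m$, put $\gamma_t(\xi)=a_{k_t}$ if $k_{t+1}>k_t$ and $\xi/2^{k_t}$ is odd, and $\gamma_t(\xi)=0$ otherwise. Put $\gamma_m(\xi)=\sum_{0<\xi'\le\xi}\lambda_m(\xi')$, which is at most $A_d$. The type $(v_t(\xi),t)$ receives weight $r_t(\xi)/v_t(\xi)$, where
\[
r_t(\xi)=\gamma_t(\xi)+3a_{k_t}+U\cdot\mathbf 1[k_t=0].
\]
Writing $\ell_t(\xi)$ for $\ell_t(v_t(\xi))$, we have $\Rev=\sum_{t,\xi}r_t(\xi)\ell_t(\xi)$.

Let $P_t$ be uniform on the values of day $t$. These prices can be coupled so that $\mathbb E[P_{t+1}\mid P_t]\le P_t$. Indeed, when the level falls each price splits into two with the same mean, and when it rises each price moves down. The resulting mechanism has $\ell_t(\xi)\ge2^{k_t-d}$. Therefore
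\[
\OPT\ \ge\ V:=\sum_{t,\xi}r_t(\xi)2^{k_t-d}.
\]
By Lemma~\ref{lem:schedule}, $V\le4\sum_ta_{k_t}+A_d+NU\le22NU$.

\subsection{Lost revenue bounds the errors}
Fix a mechanism. Put $b_t(\xi)=y_t(\phi_t(\xi))$ for $\xi\in X_t\setminus\{0\}$, and put $b_t(0)=0$ and $b_t(2^d)=1$. For $\xi\in X_t$ define
\[
\beta_t(\xi)=b_t(\xi+2^{k_t})-b_t(\xi),\qquad \sigma_t(\xi)=\beta_t(\xi)-\ell_t(\xi).
\]
For large $B$, $\beta_t$ is a probability distribution on $X_t$. By~\eqref{eq:IC} and~\eqref{eq:fence},
\begin{equation}\label{eq:cell}
b_t(\xi)\le y_t(v_t(\xi))\le\pi_t(v_t(\xi))\le b_t(\xi+2^{k_t})+o(1).
\end{equation}
Since $\pi_t=y_t+\ell_t$, it follows that $\sigma_t(\xi)\ge-o(1)$ and $y_t(v_t(\xi))\le b_t(\xi)+\sigma_t(\xi)+o(1)$.

For $t\ge2$ and $\xi\in X_t\cup\{2^d\}$, define the error
\[
e_t(\xi)=\begin{cases}b_t(\xi)-\frac12\big(b_{t-1}(\xi-2^{k_t})+b_{t-1}(\xi+2^{k_t})\big)&\text{if $\xi$ is new},\\ b_t(\xi)-b_{t-1}(\xi)&\text{otherwise.}\end{cases}
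\]
It vanishes at $0$ and $2^d$, and we omit these two points from sums of errors.

\begin{lemma}\label{lem:treeloss}
If the mechanism is $(1-\eps)$-optimal, then
\[
\sum_{t,\xi}g_{\nu(\xi)}|e_t(\xi)|+U\sum_{t\text{ fine}}\sum_\xi\sigma_t(\xi)\le22\eps NU+o(1).
\]
\end{lemma}
\begin{proof}
Put $w_t(\xi)=b_t(\xi)-\xi2^{-d}$, which vanishes at $0$ and $2^d$. Let
\[
\Psi_t=\sum_{\xi\in X_t\setminus\{0\}}\lambda_t(\xi)w_t(\xi),\qquad \Gamma_t=\sum_{\xi\in X_t}\gamma_t(\xi)\big(\beta_t(\xi)-2^{k_t-d}\big).
\]
We claim that $\Psi_{t+1}-\Psi_t=\langle\lambda_{t+1},e_{t+1}\rangle+\Gamma_t$ for $t<m$.

Suppose that the level falls from $k+1$ to $k$. Each nonzero old point lies between two new points, each of which has $\lambda_{t+1}=a_k$. So $w_t(\xi)$ appears in $\Psi_{t+1}-\langle\lambda_{t+1},e_{t+1}\rangle$ with coefficient $g_{\nu(\xi)}+A_k+a_k=\lambda_t(\xi)$. As $\Gamma_t=0$, the claim holds.

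Suppose that the level rises from $k$ to $k+1$. Then
\[
\Psi_{t+1}-\Psi_t-\langle\lambda_{t+1},e_{t+1}\rangle=a_k\Big(\sum_{\xi/2^k\text{ even}}w_t(\xi)-\sum_{\xi/2^k\text{ odd}}w_t(\xi)\Big)=\Gamma_t,
\]
so the claim holds again.

Now $\Psi_1=0$, and summation by parts gives $\Psi_m=-\Gamma_m$. Hence $\sum_t\Gamma_t=-\sum_t\langle\lambda_t,e_t\rangle$. Since $r_t-\gamma_t$ is constant in $\xi$ and $\beta_t$ sums to one,
\begin{equation}\label{eq:treeid}
V-\Rev=\sum_t\langle\lambda_t,e_t\rangle+\sum_t\langle r_t,\sigma_t\rangle .
\end{equation}

If $\xi$ is not new, its fence has not moved, so $e_t(\xi)\ge0$. If $\xi$ is new, put $\xi'=\xi-2^{k_t}$. The ratio $v_{t-1}(\xi')/v_t(\xi)$ is $\frac12+o(1)$, so~\eqref{eq:IC} and~\eqref{eq:cell} give
\[
b_t(\xi)+\sigma_t(\xi)+o(1)\ \ge\ y_t(v_t(\xi))\ \ge\ b_{t-1}(\xi')+\tfrac12\big(\beta_{t-1}(\xi')-\sigma_{t-1}(\xi')\big)-o(1).
\]
Thus $|e_t(\xi)|\le e_t(\xi)+2\sigma_t(\xi)+\sigma_{t-1}(\xi')+o(1)$.

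For a new point, $\lambda_t(\xi)=a_{k_t}\le a_{k_{t-1}}$. So replacing every $e_t$ by $|e_t|$ in~\eqref{eq:treeid} uses up at most $3a_{k_t}$ of the coefficient of each $\sigma_t(\xi)$. The lemma follows from $\lambda_t(\xi)\ge g_{\nu(\xi)}$ and $V-\Rev\le\eps V$.
\end{proof}

\subsection{Counting options}
\begin{proof}[Proof of Proposition~\ref{prop:tree}]
For $\xi\in X_t\setminus\{0\}$, put $\xi^\pm=\xi\pm2^{\nu(\xi)}$ and $h_t(\xi)=2b_t(\xi)-b_t(\xi^-)-b_t(\xi^+)$. This is the difference between the $\beta_t$-masses of the two halves of $[\xi^-,\xi^+)$.

By the definition of the errors, $h_t(\xi)$ is the sum of $2e_s(\xi)-e_s(\xi^-)-e_s(\xi^+)$ over the days $s\le t$ of the current life of $\xi$. This life contains $T_{\nu(\xi)}$ fine days. Also, each $\zeta\in(0,2^d)$ equals $\xi^+$ or $\xi^-$ for exactly two points $\xi$ of each valuation below $\nu(\zeta)$, and for no other point. Put $\Delta_t=\sum_\xi|h_t(\xi)|$. By Lemma~\ref{lem:treeloss},
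\[
\sum_{t\text{ fine}}\Delta_t\le2\sum_{s,\zeta}g_{\nu(\zeta)}|e_s(\zeta)|\le44\eps NU+o(1),\qquad \sum_{t\text{ fine}}\sum_\xi\sigma_t(\xi)\le22\eps N+o(1).
\]
By Markov's inequality, for large $B$ at least $N/2$ fine days have both $\Delta_t\le200\eps U$ and $\sum_\xi\sigma_t(\xi)\le99\eps$. Fix such a day.

The binary entropy of $x$ is at least $1-|2x-1|$. Applying the chain rule along the dyadic intervals of $[0,2^d)$ shows that the entropy of $\beta_t$ satisfies $H(\beta_t)\ge d-\Delta_t$.

Call $\xi$ \emph{heavy} if $\ell_t(\xi)\ge\eps2^{-d}$, and let $K$ be the number of heavy points. The other points have total $\beta_t$-mass at most $\eps+99\eps+o(1)\le101\eps<1$. So $K\ge1$ and $H(\beta_t)\le1+\log K+101\eps d$. By Lemma~\ref{lem:U} and the choice of $d$,
\[
\log K\ \ge\ d-1-200\eps U-101\eps d\ \ge\ \log(N/\eps)-O(1+\sqrt\eps\log N).
\]
By~\eqref{eq:cell}, the allocation probability of a heavy type exceeds that of every lower type on the same day by at least $\eps2^{-d}-o(1)$. So $K_t\ge K$ for large $B$. Summing over the $N/2$ days gives the bound on the menu complexity.

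It remains to show that the heavy types on fine days make distinct payments. Each pays between $\eps2^{-d}$ and $1$ times her value. So it suffices to show that the values of any two types on fine days have a ratio tending to $0$ or $\infty$. On a single day, this is~\eqref{eq:fence}.

In general, $v_t(\xi)$ is within a factor $2^m$ of $\prod_{s\in Z}B_s^{-1}$ for some set $Z\subseteq\{2,\dots,t\}$, and different sets give different powers of $B$. Let $t<t'$ be fine days. The level rises on day $t+1$, so no point is new on that day. Hence $t+1$ belongs to the set of every type on day $t'$, and to the set of no type on day $t$.
\end{proof}

\end{document}
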